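# The Secret-Key Capacity of Non-Degraded Gaussian Sources and the Value of Feedback in Two-Way Secure Communications

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two nodes that exchange signals in the presence of an eavesdropper can use what they have received to distill a key. How large this key can be is the key agreement problem of Maurer and of Ahlswede and Csiszár, which is open even for Gaussian sources. We solve it for two families of non-degraded Gaussian sources, each containing an open set of covariance matrices. The first includes the source induced by Gaussian signalling over any two-way wiretap channel with independent noises, at all gains and powers. Its capacity is a maximum over two unit vectors. One public message from each node attains it, further interaction does not help, and one-way discussion can fall short. We then turn to the Gaussian two-way wiretap channel with no public link. As both powers grow, we determine its secrecy sum capacity up to a vanishing term whenever the ratio of the powers tends to zero or infinity, and to within 0.123 bit for every ratio. We also determine the high-power sum capacity without feedback. Hence, for unbalanced powers, the gain due to feedback converges to an explicit positive constant, whose largest value over all gains is 0.914 bit per channel use. Finally, we obtain the exact capacity region at all powers for a non-degraded family with correlated noises.

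## I. Introduction

Without a secrecy constraint, the nodes of a Gaussian two-way channel gain nothing by letting their inputs depend on past outputs [1]. An eavesdropper changes this. Tekin and Yener [2] gave secrecy rates for encoders that ignore their received signals. He and Yener [3] showed that feedback improves on these rates, derived an outer bound, and asked how much feedback is worth. The inner bound was enlarged by key exchange in [4]. Pierrot and Bloch [5] observed that artificial noise induces a source from which a further key can be extracted, and applied a one-way protocol to it. Later work has treated strong and one-sided secrecy [6], [7]. These results leave a gap between the inner and outer bounds that persists at high power.

Behind this gap lies an older problem. To know what feedback is worth, one must know how much key the induced source can yield when both nodes talk. This is the source model of [8], [9]. Its capacity is known when the three observations form a Markov chain, and in a few other special cases; see [10] for a recent account. For Gaussian sources, the one-way capacity was found in [11]. The standard upper bound for two-way discussion is the auxiliary-receiver bound of Gohari and Anantharam [12], recently used to exhibit bound information [13]. As far as we know, the two-way capacity has not been determined on any open set of Gaussian sources where it is positive.

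In this paper, we determine it on such sets. The bound of [12] is our starting point, and the contribution is an auxiliary receiver that makes it tight. This receiver is neither stronger nor weaker than the eavesdropper. We construct it from the first-order optimality conditions of a simple linear protocol, and it certifies that this protocol is optimal among all protocols. Related ideas are the genie with correlated noise for the interference channel [14], and the use of a second auxiliary variable to certify an optimal receiver in [10].

The same receiver applies to adaptive codes for the two-way channel, through the dependence balance argument of [15], [16]. At high power, the channel can carry the required discussion at no cost in sum rate. This gives the sum capacity, including its constant term, for unbalanced powers. For comparable powers our bounds differ by at most 0.123 bit, and we do not close that gap.

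Section II describes the models. Section III treats key agreement, and Section IV treats the two-way wiretap channel. Section V concludes. Longer proofs are in the appendices.

Logarithms are binary, $C(x)=\frac12\log(1+x)$, and $|\cdot|$ is the Euclidean norm.

## II. Channel Models

### A. The Gaussian Source Model

Node 1, Node 2 and the eavesdropper observe $n$ i.i.d. copies of $A$, $B$ and $Z$, respectively. These are zero-mean Gaussian vectors with a nonsingular joint covariance. The nodes have private randomness and may exchange any number of public messages, collected in $F$. They then compute keys $K_1,K_2$ of $nR$ bits. The rate $R$ is achievable if $\Pr(K_1\ne K_2)\to0$ and $H(K_1|F,Z^n)\ge nR-o(n)$. The supremum of achievable rates is $S(A;B\|Z)$.

Suppose $Z$ is scalar. After invertible linear maps at the three terminals, $V=(A,B)$ has inverse covariance $\Omega$, where

$$\Omega=\begin{pmatrix}I&-\Lambda\\-\Lambda^T&I\end{pmatrix},\qquad Z=a^TA+b^TB+N. \tag{1}$$

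Here $N\sim\mathcal N(0,1)$ is independent of $V$. We write $v=(a,b)$. Note that $\mathrm{Cov}(A|B)=I$ and $\mathrm{Cov}(B|A)=I$.

### B. The Gaussian Two-Way Wiretap Channel

Node $j$ sends $X_j$ and receives $Y_j$. With self-interference removed,

$$Y_1=X_2+N_1,\qquad Y_2=X_1+N_2,\qquad Z=\sqrt{h_1}X_1+\sqrt{h_2}X_2+N. \tag{2}$$

The noises are standard Gaussian and i.i.d. in time. Except in Section IV-D, they are mutually independent and $h_1,h_2>0$.

Node $j$ has a uniform message $W_j$ of rate $R_j$, private randomness $M_j$, and average power constraint $P_j$. Its input at time $t$ is a function of $(W_j,M_j,Y_j^{t-1})$. Each node must decode the other's message with vanishing error probability, and $I(W_1,W_2;Z^n)=o(n)$. There is no public link.

Let $C_{\rm fb}$ be the supremum of achievable $R_1+R_2$. Let $C_{\rm nf}$ be the same supremum when $X_j^n$ depends only on $(W_j,M_j)$. For this channel we write

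$$A=(X_1,Y_1),\qquad B=(Y_2,X_2),\qquad R_0=C(P_1)+C(P_2)-C(h_1P_1+h_2P_2).$$

Thus $A-B=(-N_2,N_1)$ for every code.

## III. The Secret-Key Capacity of Gaussian Sources

### A. Two Bounds

The following bounds are known in substance [12]. We include the short proofs for our setting.

*Lemma 1:* For every $J$ jointly distributed with $(A,B,Z)$,

$$S(A;B\|Z)\le I(A;B|J)+I(A,B;J|Z). \tag{3}$$

*Proof:* We have $H(K_1|F,Z^n)\le H(K_1|F,J^n)+I(K_1;J^n|F,Z^n)$. A public message cannot increase the conditional mutual information between the nodes' variables given $J^n$ and the earlier messages. With Fano's inequality, the first term is therefore at most $nI(A;B|J)+o(n)$. The second is at most $I(K_1,F;J^n|Z^n)\le nI(A,B;J|Z)$. ■

*Lemma 2:* Let $U=(U_1,U_2)$, where $U_1$ is a linear function of $A$ and $U_2$ is a linear function of $B$. With one public message from each node, sent simultaneously, one can achieve

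$$\Psi(U)=I(A;B)-I(A;B|U)-I(U;Z). \tag{4}$$

*Proof:* Let $\hat U_j$ be a finite quantization of $U_j$. Each node sends a Slepian–Wolf bin index of its sequence $\hat U_j^n$. Privacy amplification of the pair gives the rate

$$H(\hat U|Z)-H(\hat U_1|B)-H(\hat U_2|A)=I(\hat U_1;B)+I(\hat U_2;A)-I(\hat U_1;\hat U_2)-I(\hat U;Z). \tag{5}$$

As the quantizers are refined, each term on the right tends to its finite unquantized value. By the chain rule, the limit is (4). ■

### B. A Scalar Eavesdropper

Consider the form (1). For unit vectors $p,q$, put $x=a^Tp$, $y=b^Tq$, $r=p^T\Lambda q$, and define

$$G(p,q)=(1+x^2)(1+y^2)-(xy-r)^2,\qquad \Gamma=\max_{|p|=|q|=1}G(p,q). \tag{6}$$

Equivalently, $G=1-r^2+x^2+y^2+2xyr$.

*Theorem 1:* Let $A$ and $B$ have any dimensions. Suppose $a\ne0$, $b\ne0$, and

$$0\le a^T\Lambda b\le |a|^2|b|^2. \tag{7}$$

Then

$$S(A;B\|Z)=I(A;B)-I(A,B;Z)+\tfrac12\log\Gamma. \tag{8}$$

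The capacity is achieved with one public message from each node.

The auxiliary receiver comes from the next lemma. The lemma is purely algebraic and does not require $\Omega$ to be invertible.

*Lemma 3:* Under the hypotheses on $a,b,\Lambda$ in Theorem 1, some maximizer in (6) has $x,y>0$ and $r=\theta xy$ with $0\le\theta\le1$. At this maximizer define

$$D=(1+\theta x^2)(1+\theta y^2),\qquad \lambda=\frac{\theta\Gamma}{D},$$

$$w=(xp,\;yq),\qquad \xi=(1-\theta)\left(\frac{xp}{1+\theta x^2},\;\frac{yq}{1+\theta y^2}\right).$$

Then

$$\Omega\xi=v-\lambda w,\qquad w^T\xi=\frac{\Gamma}{D}-1. \tag{9}$$

*Proof:* See Appendix A. ■

*Proof of Theorem 1:* Take $p,q$ from Lemma 3. Let $U_1$ be the projection of $A$ on $p^\perp$, and let $U_2$ be the projection of $B$ on $q^\perp$.

Given $U$, the remaining coordinates $(p^TA,q^TB)$ have inverse covariance $\left(\begin{smallmatrix}1&-r\\-r&1\end{smallmatrix}\right)$. Hence

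$$I(A;B|U)=-\tfrac12\log(1-r^2),\qquad \mathrm{Var}(Z|U)=\frac{\Gamma}{1-r^2}.$$

Since $I(A,B;Z)=\frac12\log\mathrm{Var}(Z)$, the right side of (8) equals $\Psi(U)$. Lemma 2 gives achievability.

For the converse, first let $\theta=0$. Then $r=0$, and (9) gives $\mathrm{Cov}(V,Z)=\Omega^{-1}v=\xi$. The two blocks of $\xi$ are parallel to $p$ and $q$, so $Z$ is independent of $U$. Thus $\Psi(U)=I(A;B)$, which is (3) with constant $J$.

Now let $\theta>0$, and choose

$$J=w^TV+N+N',\qquad N'\sim\mathcal N(0,\,1/\theta-1), \tag{10}$$

with $N'$ independent of $(V,N)$. This receiver has four properties.

1) *$I(A;B|U,J)=0$.* The noise in $J$ has variance $1/\theta$. Conditioning on $J$ therefore changes the off-diagonal entry $-r$ above to $-r+\theta xy=0$.

2) *$h(J|B,U)=h(J|B)$ and $h(J|A,U)=h(J|A)$.* The receiver depends on $A$ only through $p^TA$. Since $\mathrm{Cov}(A|B)=I$, this coordinate is independent of $U_1$ given $B$. The other identity is symmetric.

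3) *$I(V;J|Z,U)=0$.* Indeed $J=Z-(v-w)^TV+N'$, and $(v-w)^TV$ is a function of $U$.

4) *$U-J-Z$ is a Markov chain.* By (9),

$$Z-\lambda J=(\Omega\xi)^TV+(1-\lambda)N-\lambda N'. \tag{11}$$

The covariance of this variable with $V$ is $\xi$, so it is uncorrelated with $U$. Its covariance with $J$ is $w^T\xi+1-\lambda/\theta$, which vanishes by (9). Hence it is independent of $(U,J)$.

By the chain rule,

$$I(A;B|J)-I(A;B)=h(J|A)+h(J|B)-h(J)-h(J|V).$$

The same identity holds with every term conditioned on $U$. Subtracting the two and using properties 1 and 2 gives

$$I(A;B|J)=I(A;B)-I(A;B|U)-I(U;J).$$

Properties 3 and 4 give

$$I(V;J|Z)=I(U;J|Z)=I(U;J)-I(U;Z).$$

Adding these, the bound (3) equals $\Psi(U)$. ■

*Remark 1:* With strict inequalities, (7) defines a nonempty open set of covariance matrices in all dimensions. If $a$ and $b$ are scaled up, so that the eavesdropper becomes noiseless, only the sign condition $a^T\Lambda b\ge0$ remains. □

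### C. Sources for Which One Message Is Enough

A second construction covers a different family. Here $Z$ may be a vector.

*Theorem 2:* Suppose $Z=Z_0-\mu E[Z_0|B]$, where $0\le\mu\le1$ and $Z_0-A-B$ is a jointly Gaussian Markov chain. Then

$$S(A;B\|Z)=I(A;B)-I(B;Z). \tag{12}$$

In particular, scalar $A,B,Z$ whose correlation coefficients satisfy $0\le\rho_{BZ}/(\rho_{AB}\rho_{AZ})\le1$ have

$$S(A;B\|Z)=\tfrac12\log\frac{1-\rho_{BZ}^2}{1-\rho_{AB}^2}.$$

*Proof:* Achievability is Lemma 2 with $U=B$. If $\mu=1$, then $Z$ is independent of $B$, and a constant $J$ gives the converse.

Otherwise, write $Z_0=E[Z_0|B]+\tilde Z$. Let $J=Z_0+N'$, where $N'$ is independent Gaussian noise with covariance $\frac{\mu}{1-\mu}\mathrm{Cov}(\tilde Z)$. Since $J-A-B$ is Markov,

$$I(A;B|J)=I(A;B)-I(B;J).$$

Next, $Z-(1-\mu)J=\mu\tilde Z-(1-\mu)N'$ is uncorrelated with $B$ and with $J$. So $B-J-Z$ is Markov. Also, $J-Z-N'$ is a function of $B$. Therefore

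$$I(A,B;J|Z)=I(B;J|Z)=I(B;J)-I(B;Z),$$

and (3) gives (12).

In the scalar case, the ratio $\rho_{BZ}/(\rho_{AB}\rho_{AZ})$ equals $(1-\mu)/(1-\mu\rho_{AB}^2)$. This takes every value in $[0,1]$ as $\mu$ ranges over $[0,1]$. ■

### D. The Source Induced by the Two-Way Channel

Let the inputs of (2) be independent, with $X_j\sim\mathcal N(0,P_j)$. The resulting $(A,B,Z)$ is the source of [5, Proposition 3].

*Corollary 1:* Let $\tau_j=P_j/(1+P_j)$. For all positive gains and powers, this source has

$$S(A;B\|Z)=R_0+\tfrac12\log\Gamma,$$

where $\Gamma$ is given by (6) with

$$\Lambda=\mathrm{diag}(\sqrt{\tau_1},\sqrt{\tau_2}),\qquad a=(\sqrt{h_1\tau_1},0),\qquad b=(0,\sqrt{h_2\tau_2}). \tag{13}$$

*Proof:* Dividing $X_j$ by $\sqrt{\tau_j}$ gives the form (1) with these parameters. Since $a^T\Lambda b=0$, Theorem 1 applies. ■

As the powers grow, $\tau_j\to1$ and $\Gamma$ converges to

$$\Gamma_\infty=\max_{\phi,\psi}\Big\{(1+h_1\cos^2\phi)(1+h_2\cos^2\psi)-\big(\sqrt{h_1h_2}\cos\phi\cos\psi-\sin(\phi+\psi)\big)^2\Big\}. \tag{14}$$

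*Remark 2:* At $\phi=\psi=0$, the nodes agree on $(Y_1,Y_2)$, and the expression in (14) equals $1+h_1+h_2$. This choice is never optimal. A small rotation correlates the two coordinates that are withheld. It wastes mutual information only to second order, and it increases the eavesdropper's residual variance to first order. Thus $\Gamma_\infty>1+h_1+h_2$. □

*Remark 3:* If only Node 1 may speak, the capacity is $\frac12\sum_i\max\{0,\log\nu_i\}$, where the $\nu_i$ are the eigenvalues of $\mathrm{Cov}(A|Z)$ in the form (1) [11]. At most one $\nu_i$ is below one. Evaluating the sum gives (8) with $\Gamma$ replaced by

$$\max\Big\{1+|b|^2,\ \max_{|p|=1}\big[(1+|b|^2)(1-|\Lambda^Tp|^2)+(a^Tp+b^T\Lambda^Tp)^2\big]\Big\}.$$

For (13), this tends to $\max\{1+h_2,\,h_1+h_2\}<\Gamma_\infty$. By symmetry, both nodes must speak at all sufficiently large powers. □

## IV. Feedback in the Two-Way Wiretap Channel

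In Sections IV-A to IV-C the gains are fixed. The notation $o(1)$ denotes a term that vanishes as $\min\{P_1,P_2\}\to\infty$, uniformly in $P_1/P_2$. Define

$$\kappa=\frac{2\sqrt{h_1P_1h_2P_2}}{h_1P_1+h_2P_2},\qquad \delta(\kappa)=\max_{0\le u<1}\tfrac12\log\frac{(1-u^2)^2}{1-\kappa u}. \tag{15}$$

The function $\delta$ is continuous and increasing, with $\delta(0)=0$ and $\delta(1)=\frac12\log\frac{32}{27}<0.123$.

### A. Outer Bound

We first need a version of Lemma 1 for adaptive codes. It is a form of the dependence balance bound of [16].

*Lemma 4:* Let $N_1$ and $N_2$ be independent, while $N$ may be correlated with them. Let $J=Z+\ell(A,B)+N'$, where $\ell$ is linear and $N'$ is independent Gaussian noise of positive variance. Put $\tilde N=N-E[N|N_1,N_2]+N'$. Then

$$\begin{aligned}C_{\rm fb}\le{}&\sup\big\{h(Y_2,J|X_2,T)+h(Y_1,J|X_1,T)-h(J|T)+h(J|Z)\big\}\\&-h(N_1)-h(N_2)-h(\tilde N)-h(N').\end{aligned} \tag{16}$$

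The supremum is over $(T,X_1,X_2)$ independent of the noises, with $E X_j^2\le P_j$.

*Proof:* See Appendix B. ■

The next lemma controls the dependence between the inputs. Gaussian optimality for expressions of this type was established in [16], [17]. We give a direct proof of the asymptotic form needed here.

*Lemma 5:* Let $N_0$ be Gaussian with a fixed positive variance and independent of $(T,S_1,S_2)$. Suppose $ES_j^2\le s_j$. As $\min\{s_1,s_2\}\to\infty$,

$$\begin{aligned}&h(S_1+N_0|S_2,T)+h(S_2+N_0|S_1,T)-h(S_1+S_2+N_0|T)\\&\qquad\le\tfrac12\log\frac{2\pi e\,s_1s_2}{s_1+s_2}+\delta\!\left(\frac{2\sqrt{s_1s_2}}{s_1+s_2}\right)+o(1),\end{aligned} \tag{17}$$

uniformly over the distributions.

Suppose instead that $S_1,S_2$ are independent vectors in $\mathbb R^n$ with $E|S_j|^2\le ns_j$, that $T$ is constant, and that $N_0$ is white. Then (17) holds per dimension without the term $\delta$, uniformly in $n$.

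*Proof:* See Appendix C. ■

*Theorem 3:* $C_{\rm fb}\le R_0+\frac12\log\Gamma_\infty+\delta(\kappa)+o(1)$.

*Proof:* Apply Lemma 3 with $\Lambda=I$, $a=(\sqrt{h_1},0)$ and $b=(0,\sqrt{h_2})$, so that $\Gamma=\Gamma_\infty$. The two blocks of $\Omega\xi$ now sum to zero, so (9) gives

$$\lambda(xp+yq)=a+b. \tag{18}$$

This rules out $\theta=0$. If $\theta=1$, then $\xi=0$ and $\lambda=1$, so $v=w$. This forces $r=p^Tq=0$, contradicting $r=xy>0$. Hence $0<\theta<1$.

Use the receiver (10), with the unscaled channel variables $V=(A,B)$, in Lemma 4. Here $\tilde N=N+N'$ has variance $1/\theta$.

First, $(\Omega\xi)^TV$ is a linear function of $A-B$, so (11) is pure noise for every code. By (9) and $\xi^Tv=\xi^Tw$, its variance is

$$\xi^T\Omega\xi+(1-\lambda)^2+\lambda^2\Big(\frac1\theta-1\Big)=(1-\lambda)\Big(\frac\lambda\theta-1\Big)+(1-\lambda)^2+\lambda^2\Big(\frac1\theta-1\Big)=\lambda\Big(\frac1\theta-1\Big).$$

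Therefore

$$h(J|Z)-h(N')\le\tfrac12\log\frac1\lambda. \tag{19}$$

Second, put $g_j=\sqrt{h_j}/\lambda$. By (18),

$$J=g_1Y_2+g_2X_2+xp^T(A-B)+\tilde N=g_1X_1+g_2Y_1-yq^T(A-B)+\tilde N.$$

The noise terms in these two expressions have variances $x^2+1/\theta$ and $y^2+1/\theta$. Thus

$$h(Y_2|J,X_2,T)+h(Y_1|J,X_1,T)-h(N_1)-h(N_2)-h(\tilde N)\le\tfrac12\log\frac{D}{2\pi e\,\theta g_1^2g_2^2}. \tag{20}$$

Third, $J$ is $g_1X_1+g_2X_2$ plus independent Gaussian noise of fixed variance. Lemma 5 with $s_j=g_j^2P_j$ gives

$$h(J|X_2,T)+h(J|X_1,T)-h(J|T)\le\tfrac12\log\frac{2\pi e\,g_1^2g_2^2P_1P_2}{g_1^2P_1+g_2^2P_2}+\delta(\kappa)+o(1). \tag{21}$$

The left sides of (19)–(21) add up to the expression in (16). Since $\lambda D/\theta=\Gamma_\infty$, the right sides add up to

$$\tfrac12\log\frac{\Gamma_\infty P_1P_2}{h_1P_1+h_2P_2}+\delta(\kappa)+o(1).$$

Finally, $R_0=\frac12\log\frac{P_1P_2}{h_1P_1+h_2P_2}+o(1)$. ■

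### B. Achievable Rates

*Theorem 4:* For each $\varepsilon>0$ there is a constant $\beta=\beta(\varepsilon,h_1,h_2)$ with the following property. For all sufficiently large $P_1$ and $P_2$, every nonnegative pair satisfying

$$R_1\le C(P_1)-\beta,\qquad R_2\le C(P_2)-\beta,\qquad R_1+R_2\le R_0+\tfrac12\log\Gamma_\infty-\varepsilon$$

is achievable.

*Proof:* See Appendix D. ■

*Remark 4:* As in [5], each node superimposes Gaussian noise on its codeword, and this noise induces a source. We apply the protocol of Theorem 1 to that source. The two public messages are encrypted and carried by later codewords. Those codewords are themselves hashed into the key, so the discussion costs nothing in sum rate. □

### C. Comparing the Achievable Rates and the Outer Bound

*Theorem 5:* Let $m=\max\{1,h_1,h_2\}$. Then

$$\tfrac12\log\Gamma_\infty-o(1)\ \le\ C_{\rm fb}-R_0\ \le\ \tfrac12\log\Gamma_\infty+\delta(\kappa)+o(1), \tag{22}$$

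$$C_{\rm nf}=R_0+\tfrac12\log m+o(1). \tag{23}$$

In particular, if $P_1,P_2\to\infty$ and $P_1/P_2$ tends to $0$ or $\infty$, then

$$C_{\rm fb}=\tfrac12\log\frac{\Gamma_\infty P_1P_2}{h_1P_1+h_2P_2}+o(1),\qquad C_{\rm fb}-C_{\rm nf}\to\tfrac12\log\frac{\Gamma_\infty}{m}. \tag{24}$$

*Proof:* Since $C(P_1)+C(P_2)-R_0\to\infty$, the sum constraint in Theorem 4 can be met with equality at large powers. Together with Theorem 3, this gives (22). Equation (23) is proved in Appendix E. For unbalanced powers $\kappa\to0$, which gives (24). ■

*Corollary 2:* For all $h_1,h_2>0$,

$$0<\tfrac12\log\frac{\Gamma_\infty}{m}\le\tfrac12\log\frac{9+3\sqrt3}{4}\approx0.914,$$

with equality on the right at $h_1=h_2=1$. Hence, at high power and for any power ratio, feedback strictly increases the sum capacity, and it does so by less than 1.04 bits.

*Proof:* Positivity follows from Remark 2.

At the maximizer of Lemma 3, $G=(1-r^2)+(x^2+y^2+2xyr)$ with $x,y>0$ and $0\le r\le1$. So $\Gamma_\infty$ is nondecreasing in each gain, and

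$$\Gamma_\infty(h_1,h_2)\le\Gamma_\infty(m,m)\le m\,\Gamma_\infty(1,1).$$

For $h_1=h_2=h$, fix $\sigma=\phi+\psi$. The expression in (14) is then affine in $\cos(\phi-\psi)$. The endpoint $-1$ gives the same value as the endpoint $+1$ at $\sigma+\pi$. Therefore

$$\Gamma_\infty(h,h)=\max_\sigma\big\{\cos^2\sigma+h(1+\cos\sigma)(1+\sin\sigma)\big\}.$$

For $h=1$, the critical points are $\pi/6$, $5\pi/6$, $\pi$ and $3\pi/2$. The largest value, attained at $\pi/6$, is $(9+3\sqrt3)/4$. ■

*Remark 5:* The term $\delta(\kappa)$ allows for correlated inputs that partly cancel at the eavesdropper. It is below 0.004 bit once $h_1P_1$ and $h_2P_2$ differ by 20 dB. □

*Remark 6:* Theorem 8 of [3], in the November 2009 version, asserts an unbounded loss from ignoring feedback when $h_1=h_2=1$ and $P_2=P_1^{1/4}$. This is incompatible with Theorem 3. In that regime $R_1\le\frac12\log P_2+O(1)$, and cooperative jamming attains this up to a constant. The discrepancy comes from condition (274) of [3], where the inequality is reversed. □

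### D. An Exact Region at All Powers

Theorem 2 also yields a capacity region for the correlated-noise model of [3]. Reference [18] found the capacity of a physically degraded wiretap channel with a secure feedback link. In our notation, physical degradedness is the single value $\rho=\sqrt{h_1}$.

*Theorem 6:* Let $h_2=0$, and let $N_1$ be independent of $(N_2,N)$. Suppose the correlation $\rho=E[N_2N]$ satisfies $0<\sqrt{h_1}<\rho<1$. For all $P_1,P_2>0$, the secrecy capacity region consists of the nonnegative pairs with

$$R_1\le C(P_1),\qquad R_2\le C(P_2),\qquad R_1+R_2\le C(P_1)+C(P_2)-C(h_1P_1).$$

*Proof:* Achievability is the key exchange region of [4]. It is also the case $Q=0$ of Appendix D, which uses only the marginal laws of the noises. The individual bounds hold even without secrecy [1].

For the sum bound, use Lemma 4 with $J=\rho X_1+N+N'$ and $\mathrm{Var}(N')=\rho/\sqrt{h_1}-1$. Dropping conditioning variables gives

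$$C_{\rm fb}\le C(P_2)+\sup\big\{h(Y_2|J)+h(J|Z)\big\}+h(J|X_1)-h(N_2)-h(\tilde N)-h(N').$$

The term $h(J|X_1)$ is constant. Bound each of the other two conditional entropies through the error of the linear estimator designed for $X_1\sim\mathcal N(0,P_1)$. This shows that the supremum is attained by that Gaussian input. The bound then equals

$$C(P_2)+I(X_1;Y_2|J)+I(X_1;J|Z).$$

Our $J$ is the receiver in the proof of Theorem 2 for the source with observations $Y_2$ and $X_1$ in place of $A$ and $B$, with $Z_0=\rho X_1+N$ and $\mu=1-\sqrt{h_1}/\rho$. By that proof, the last two terms sum to $C(P_1)-C(h_1P_1)$. ■

## V. Conclusion

We have determined the two-way secret-key capacity on open sets of non-degraded Gaussian sources. These include a family that covers the source induced by the Gaussian two-way wiretap channel at all gains and powers. The converse is an auxiliary receiver built from the stationarity conditions of a linear protocol. The same receiver gives the high-power secrecy sum capacity of the channel for unbalanced powers, and with it the exact value of feedback in that regime.

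Three questions remain. Sources outside Theorems 1 and 2 are not covered. For comparable powers, the constant term of the sum capacity is located only within an interval of length at most 0.123 bit. With independent noises, the exact region at finite power is still unknown.

## Appendix A: Proof of Lemma 3

Take a maximizer. Changing the sign of $p$ or $q$ leaves $G$ unchanged, so assume $x,y\ge0$.

Move $p$ to $a/|a|$ and $q$ to $b/|b|$ along shortest great-circle arcs. Along this path $x$ and $y$ do not decrease. By (7), at the end of the path $0\le r\le xy$.

- If $r>xy$ at the start, some later point has $r=xy$. There $G=(1+x^2)(1+y^2)$, which exceeds the starting value.
- If $r<0$ at the start, some later point has $r=0$. There $G=1+x^2+y^2$, which again exceeds the starting value.

Hence the maximizer has $0\le r\le xy$. If $xy=0$, then $r=0$ and $G<1+|a|^2+|b|^2$. But $G\ge1+|a|^2+|b|^2$ at the end of the path. So $x,y>0$, and $r=\theta xy$ with $\theta\in[0,1]$.

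Substituting $r=\theta xy$ gives the identities

$$\Gamma-D=(1-\theta)(x^2+y^2+2\theta x^2y^2),\qquad D-\theta\Gamma=(1-\theta)(1-r^2). \tag{25}$$

The first is equivalent to $w^T\xi=\Gamma/D-1$.

Write $\xi=(\xi_1p,\xi_2q)$. The first block of $\Omega\xi$ is $\xi_1p-\xi_2\Lambda q$. By (25), its component along $p$ is

$$\xi_1-r\xi_2=\frac{(1-\theta)(1-r^2)x}{D}=(1-\lambda)x.$$

This equals the component of $a-\lambda xp$ along $p$.

Let $\perp$ denote projection on $p^\perp$. Stationarity of $G$ on the unit sphere gives

$$(x+yr)\,a_\perp+(xy-r)(\Lambda q)_\perp=0.$$

Since $(xy-r)/(x+yr)=\xi_2$, we get $-\xi_2(\Lambda q)_\perp=a_\perp$. So the first block of $\Omega\xi$ is $a-\lambda xp$. The second block follows by symmetry. ■

## Appendix B: Proof of Lemma 4

Generate $J_t$ at each channel use, with fresh noise $N'_t$. Let

$$W=(W_1,W_2),\qquad \mathcal A_t=(W_1,M_1,Y_1^t),\qquad \mathcal B_t=(W_2,M_2,Y_2^t),\qquad d_t=I(\mathcal A_t;\mathcal B_t|J^t).$$

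Then $d_0=0$. Both nodes can decode $W$, so secrecy and Fano's inequality give

$$H(W)-o(n)\le H(W|Z^n)\le H(W|J^n)+I(W;J^n|Z^n)\le d_n+o(n)+I(W;J^n|Z^n).$$

The sequence $N'^n$ is independent of every variable in the code. Hence

$$I(W;J^n|Z^n)\le\sum_t h(J_t|Z_t)-nh(N').$$

Put $T_t=J^{t-1}$. The inputs at time $t$ are functions of $\mathcal A_{t-1}$ and $\mathcal B_{t-1}$, and $N_1,N_2$ are independent. Therefore

$$\begin{aligned}I(\mathcal A_t;\mathcal B_t|T_t)-d_{t-1}&=I(\mathcal A_{t-1};Y_{2,t}|\mathcal B_{t-1},T_t)+I(Y_{1,t};\mathcal B_t|\mathcal A_{t-1},T_t)\\&\le h(Y_{2,t}|X_{2,t},T_t)+h(Y_{1,t}|X_{1,t},T_t)-h(N_1)-h(N_2).\end{aligned}$$

Also, $J_t$ is a linear function of $(A_t,B_t)$ plus the noise $\tilde N_t$, which is independent of $(\mathcal A_t,\mathcal B_t,T_t)$. So

$$\begin{aligned}d_t-I(\mathcal A_t;\mathcal B_t|T_t)&=h(J_t|\mathcal A_t,T_t)+h(J_t|\mathcal B_t,T_t)-h(J_t|T_t)-h(\tilde N)\\&\le h(J_t|X_{1,t},Y_{1,t},T_t)+h(J_t|X_{2,t},Y_{2,t},T_t)-h(J_t|T_t)-h(\tilde N).\end{aligned}$$

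Add these two inequalities and sum over $t$. Then choose $t$ uniformly at random, set $T=(t,T_t)$, and use $h(J|Z,t)\le h(J|Z)$. This gives (16). ■

## Appendix C: Proof of Lemma 5

By scaling, let $N_0$ have unit variance. Let $N_{(t)}$ denote independent Gaussian noise of variance $t$, and define

$$f(t)=h(S_1+S_2+N_{(t)}|T),\quad f_1(t)=h(S_1+N_{(t)}|S_2,T),\quad f_2(t)=h(S_2+N_{(t)}|S_1,T).$$

**Removing the noise.** The increment of any of these functions from $t$ to $t+u$ is the mutual information between the added noise and the resulting sum. It can only grow when we also condition on variables independent of the added noise. This has three consequences:

- The increments of $f$ are at most those of each $f_j$.
- The increment $f_j(t+u)-f_j(t)$ is nonincreasing in $t$.
- This increment is at most $C(u/t)$.

For $t\ge1$, split $[1,2t]$ at $t$ and $2t-1$. Then

$$f(2t)-f(1)\le\tfrac12\sum_j\big[f_j(2t)-f_j(1)\big]\le\sum_j\big[f_j(t)-f_j(1)\big]+C\!\left(\tfrac1{2t-1}\right).$$

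Let $S_j'$ be $S_j$ plus its own independent noise of variance $t$. Then $f_1(t)\le h(S_1'|S_2',T)$, and likewise for $f_2$. Also $f(2t)=h(S_1'+S_2'|T)$. Thus the left side of (17) is at most

$$h(S_1'|S_2',T)+h(S_2'|S_1',T)-h(S_1'+S_2'|T)+C\!\left(\tfrac1{2t-1}\right). \tag{26}$$

Take $t=\sqrt{\min\{s_1,s_2\}}$. The last term of (26) is $o(1)$, and $E(S_j')^2\le(1+1/t)s_j$. Rescaling both variables by $\sqrt{1+1/t}$ changes (26) by $o(1)$. It therefore suffices to bound the first three terms when $E(S_j')^2\le s_j$. The same reduction holds per dimension in $\mathbb R^n$.

**Independent vectors.** Let $e_j\le s_j$ be the entropy power of $S_j'$. The entropy power inequality bounds the three terms, per dimension, by $\frac12\log\frac{2\pi e\,e_1e_2}{e_1+e_2}$. This is increasing in each $e_j$, which proves the second claim.

**Dependent scalars.** We use the entropy form of the geometric Brascamp–Lieb inequality [19]. It states that if unit vectors $u_i$ and weights $\omega_i>0$ satisfy $\sum_i\omega_iu_iu_i^T=I$, then $h(X)\le\sum_i\omega_ih(u_i^TX)$.

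Let $c$ be the smaller root of $3c^2-2(s_1+s_2)c+s_1s_2=0$. Then $0<c<\frac12\min\{s_1,s_2\}$. Put

$$\Sigma=\begin{pmatrix}s_1&-c\\-c&s_2\end{pmatrix},\qquad \Delta=\det\Sigma,\qquad s_3=s_1+s_2-2c.$$

With $l_1=(1,0)$, $l_2=(0,1)$ and $l_3=(1,1)$, we have $\Sigma^{-1}=\sum_i\omega_il_il_i^T/s_i$, where

$$\omega_1=\frac{s_1(s_2-c)}{\Delta}\ge\frac12,\qquad \omega_2=\frac{s_2(s_1-c)}{\Delta}\ge\frac12,\qquad \omega_3=\frac{cs_3}{\Delta}=\frac12.$$

The weights sum to 2. Apply the inequality, for each value of $T$, to $X=\Sigma^{-1/2}S'$ and $u_i=\Sigma^{1/2}l_i/\sqrt{s_i}$. After averaging over $T$ and multiplying by 2, it bounds the first three terms of (26) by

$$\sum_{j=1}^2(2\omega_j-1)h(S_j'|T)+\log\Delta-\sum_{i=1}^3\omega_i\log s_i\ \le\ \tfrac12\log\frac{2\pi e\,\Delta^2}{s_1s_2s_3}.$$

Set $u=c/\sqrt{s_1s_2}$ and $\kappa'=2\sqrt{s_1s_2}/(s_1+s_2)$. The right side equals

$$\tfrac12\log\frac{2\pi e\,s_1s_2}{s_1+s_2}+\tfrac12\log\frac{(1-u^2)^2}{1-\kappa'u},$$

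and the last term is at most $\delta(\kappa')$. ■

## Appendix D: Proof of Theorem 4

Fix $\eta>0$ and a power $Q$. Let $(\tilde A,\tilde B,\tilde Z)$ be the source of Corollary 1 with both powers equal to $Q$, and let $\Gamma_Q$ be its constant. Choose quantizers whose rate (5) is within $\eta$ of the capacity of this source. With $b_1=H(\hat U_1|\tilde B)$ and $b_2=H(\hat U_2|\tilde A)$, this means

$$H(\hat U|\tilde Z)-b_1-b_2\ge2C(Q)-C\big((h_1+h_2)Q\big)+\tfrac12\log\Gamma_Q-\eta. \tag{27}$$

These choices do not depend on $P_1,P_2$. For $Q=0$ the quantizers are trivial and $\Gamma_Q=1$.

**One block.** A block has $n$ channel uses. Node $j$ uses a code of power $P_j-Q$ and rate $D_j=C(P_j)-C(Q)-\eta$, with vanishing maximal error probability in Gaussian noise of variance $1+Q$. It sends the codeword with index $L_j$, plus private i.i.d. $\mathcal N(0,Q)$ noise. Node 2 first rotates its codeword by a public Haar-distributed orthogonal matrix $O$, drawn afresh in each block.

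After decoding and subtracting the codewords, the nodes hold $\tilde A^n$ and $\tilde B^n$. Node $j$ computes a bin index $\Phi_j$ of $\hat U_j^n$ at rate $b_j+\eta$. With $\Phi_j$, the other node can recover $\hat U_j^n$ with vanishing error probability.

The key $K$ of the block is a public two-universal hash of $(L,\hat U^n)$, where $L=(L_1,L_2)$. Its rate is

$$k=D_1+D_2+H(\hat U|\tilde Z)+C\big((h_1+h_2)Q\big)-C(h_1P_1+h_2P_2)-\eta.$$

We claim that if $L$ is uniform and independent of the noises and public randomness of the block, then $K$ is asymptotically uniform and independent of $Z^n$ and that public randomness, in total variation.

Subtracting the codewords from $Z^n$ leaves $\tilde Z^n$. Hence

$$-\log P(L,\hat U^n|Z^n,O)=n(D_1+D_2)-\log p(\hat U^n,\tilde Z^n)+\log p(Z^n|O).$$

The middle term, divided by $n$, converges in probability to $H(\hat U|\tilde Z)+h(\tilde Z)$.

For the last term, let $\gamma$ be the i.i.d. Gaussian density of variance $\sigma^2=1+h_1P_1+h_2P_2$. The event $p(Z^n|O)<2^{-n\eta/4}\gamma(Z^n)$ has probability at most $2^{-n\eta/4}$. The rotation makes the normalized inner product of the two codewords vanish in probability. So for each $\zeta>0$, $|Z^n|^2/n\le\sigma^2+\zeta$ with probability tending to one.

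It follows that $-\log P(L,\hat U^n|Z^n,O)\ge n(k+\eta/4)$ with probability tending to one. The leftover hash lemma (see, e.g., [20]) says that if a conditional self-information is at least $s$ except with probability $\epsilon$, then an $l$-bit two-universal hash is within $2\epsilon+2^{(l-s)/2}$ of an independent uniform string. This proves the claim.

**Chaining.** Use $\nu$ blocks. In block $i$, the index $L_j(i)$ consists of

1) $nR_j$ message bits,
2) the bin index $\Phi_j(i-1)$, with $\Phi_j(0)$ a constant, and
3) fresh random bits that fill the remaining positions.

The first two parts, at both nodes, are encrypted by one-time pads taken from disjoint parts of $K(i-2)$. Both nodes know this key by the end of block $i-1$. The construction is possible if

$$R_j+b_j+\eta\le D_j\quad(j=1,2),\qquad R_1+R_2+b_1+b_2+2\eta\le k. \tag{28}$$

The initial keys $K(-1)$ and $K(0)$ come from start-up blocks with $Q=0$ and entirely random indices. Each such block yields a key of rate $R_0-3\eta>0$. The number of start-up blocks therefore does not depend on $\nu$.

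**Reliability and secrecy.** Fix $\nu$ and let $n\to\infty$. Consider the system in which every decoder is given the correct value. The actual system coincides with it until the first decoding error. The probability of any such error vanishes, since each index is independent of the noises in its own block and the maximal error probability vanishes.

In this error-free system, replace the keys, in order, by fresh uniform strings. The claim justifies this for the initial keys.

When $K(i)$ is to be replaced, all earlier keys are already uniform. Thus $L(1),\dots,L(i+1)$ are uniform and jointly independent of the messages, noises and public randomness. In particular, $L(i+1)$ carries no information about $\Phi(i)$. The messages and the eavesdropper's whole view are then functions of

- $K(i)$, the output $Z^n$ of block $i$, and the public randomness of block $i$, and
- variables independent of these.

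By the claim, the replacement changes their joint law by a vanishing amount in total variation.

After all replacements, the eavesdropper's view is independent of the messages. The messages have $O(n)$ bits, so the leakage in the actual system is $o(n)$. By averaging, the public randomness can be fixed. The power constraints hold for each of its values.

Let $\nu\to\infty$. By (27), the conditions (28) hold whenever

$$R_j\le C(P_j)-C(Q)-b_j-2\eta,\qquad R_1+R_2\le R_0+\tfrac12\log\Gamma_Q-6\eta.$$

Since $\Gamma_Q\to\Gamma_\infty$, choosing $Q$ large and $\eta$ small proves the theorem. ■

## Appendix E: Proof of (23)

**Achievability.** If $m=1$, the scheme of [2] achieves the sum rate $R_0$. If $m=h_2$, let Node 2 send Gaussian noise and let Node 1 use a wiretap code. The rate is

$$C(P_1)-C\!\left(\frac{h_1P_1}{1+h_2P_2}\right)=R_0+\tfrac12\log h_2+o(1).$$

The case $m=h_1$ is symmetric.

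**Converse.** Add independent noise of variance $m-1$ to $Z$ and divide by $\sqrt m$. The result is

$$Z'=\sqrt{c_1}X_1+\sqrt{c_2}X_2+N_0,\qquad c_j=h_j/m\le1,$$

with $N_0$ standard Gaussian. Below, all signals are $n$-vectors and $W=(W_1,W_2)$. Without feedback, the inputs are independent, both unconditionally and given $W$.

Fano's inequality and secrecy give

$$n(R_1+R_2)-o(n)\le I(W_1;Y_2)+I(W_2;Y_1)-I(W;Z').$$

By conditional independence and $c_j\le1$,

$$I(X_1,X_2;Z'|W)\le I(X_1;Z'|X_2,W)+I(X_2;Z'|X_1,W)\le I(X_1;Y_2|W_1)+I(X_2;Y_1|W_2).$$

Combining the two displays,

$$n(R_1+R_2)-o(n)\le I(X_1;Y_2)+I(X_2;Y_1)-I(X_1,X_2;Z').$$

Adding independent noise increases entropy, so

$$h(X_j+N_0)\le h(X_j+N_0/\sqrt{c_j})=h(\sqrt{c_j}X_j+N_0)-\tfrac n2\log c_j.$$

The second part of Lemma 5, with $s_j=c_jP_j$, now gives

$$C_{\rm nf}\le\tfrac12\log\frac{P_1P_2}{c_1P_1+c_2P_2}+o(1)=R_0+\tfrac12\log m+o(1).\qquad■$$
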